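\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BH}{\mathscr{B}(H)}
\newcommand{\QH}{\mathscr{Q}(H)}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\title{Under PFA the Calkin Algebra Has Only One Monotone Complete Masa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove from the Proper Forcing Axiom that every monotone complete masa of the Calkin algebra is unitarily equivalent to the image of $L^\infty[0,1]$. From the Open Coloring Axiom alone, we prove that an abelian von Neumann algebra embeds into the Calkin algebra if and only if its predual is separable. Koszmider constructed $2^{\cc}$ nonisomorphic monotone complete masas, among them $L^\infty(2^\cc)$, from the continuum hypothesis, and asked whether such masas exist in ZFC. Our results give a negative answer.
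\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the separable infinite-dimensional Hilbert space and $\pi:\BH\to\QH$ the quotient map onto the Calkin algebra. By a theorem of Johnson and Parrott \cite{JP}, $\pi$ sends each maximal abelian self-adjoint subalgebra (masa) of $\BH$ onto a masa of $\QH$. We call the image of $L^\infty[0,1]$, acting on $L^2[0,1]\cong H$, the \textit{standard diffuse masa}. It is a von Neumann algebra, hence monotone complete. Recall that $C(K)$ is monotone complete exactly when it is injective, and exactly when $K$ is the Stone space of a complete Boolean algebra.

The continuum hypothesis (CH) provides many other examples. Under CH, Koszmider \cite[1.1(B)]{KOS} realized $C(K)$ as a masa of $\QH$ for every totally disconnected compact $K$ of weight at most $\cc$ without $G_\delta$ points. In \cite[\S 1]{KOS} he singled out four kinds of masas obtained in this way: $C(2^\cc)$; the von Neumann algebra $L^\infty(2^\cc)$; a family of $2^\cc$ nonisomorphic monotone complete algebras; and certain exotic algebras $C(K)$. He left open whether such masas exist without additional set-theoretic hypotheses.

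One may try to rule out a masa by showing that it does not embed into $\QH$ at all. Under CH every $C^*$-algebra of density $\cc$ embeds \cite{FHV}, and several algebras consistently do not \cite{MV,VAC,GK}. As observed in \cite{KOS}, those nonembedding results do not seem to reach the examples above. The closest commutative result is the theorem of Dow and Hart \cite{DH} that, under the Open Coloring Axiom (OCA), the Lebesgue measure algebra does not embed into $\mathcal P(\N)/\mathrm{Fin}$. This statement is false for the Calkin algebra, which contains $L^\infty[0,1]$.

We answer Koszmider's question negatively for the second and third kinds, by classifying the monotone complete masas under the Proper Forcing Axiom (PFA). We do not decide the other two kinds.

\begin{introthm}[Theorem \ref{masa2}]\label{masa}
Assume PFA. Every monotone complete masa of $\QH$ is unitarily equivalent in $\QH$ to the standard diffuse masa.
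\end{introthm}

The proof of Theorem \ref{masa} builds on that of the following embedding theorem. The corresponding statement for $\BH$ holds in ZFC \cite[6.7]{BBFVW}.

\begin{introthm}[Theorem \ref{emb2}]\label{emb}
Assume OCA. An abelian von Neumann algebra embeds into $\QH$ if and only if its predual is separable. In particular, neither $\ell^\infty(\omega_1)$ nor $L^\infty(2^\kappa)$, for $\kappa$ uncountable, embeds into $\QH$.
\end{introthm}

OCA is consistent relative to ZFC, and PFA relative to a supercompact cardinal. Thus it is independent of ZFC whether $L^\infty(2^\cc)$ is isomorphic to a masa of $\QH$, or even to a subalgebra. By \cite{FHV}, it is also independent whether a tracial ultrapower of the hyperfinite II$_1$ factor, over a free ultrafilter on $\N$, embeds into $\QH$. Indeed, such an ultrapower has density $\cc$ and contains an abelian von Neumann algebra with nonseparable predual.

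We use OCA to lift, approximately, a product of countable Boolean algebras. This part follows the scheme of Veli\v ckovi\'c \cite{VEL} and Farah \cite{FA00,FA11}, with changes that allow infinite factors. The use of a two-level array and of an open set covering the atoms comes from \cite{DH}. We then force an entire corner of the given algebra close to the commutant of a diffuse abelian algebra. As in \cite{JP}, this commutant contains no nonzero compact operator, so lifts into it are unique. For Theorem \ref{masa} we glue the local liftings using a variant of Todor\v cevi\'c's forcing for OCA \cite{TOD}, and remove the remaining error by maximality.

\section{Proof of Theorem \ref{emb}}

Write $\|T\|_e:=\|\pi(T)\|$ and fix finite-rank projections $P_m\uparrow 1$, so that $\|T\|_e=\lim_m\|T(1-P_m)\|$. Operators carry the strong topology unless we say otherwise. The set $\PP$ of projections on $H$ is then Polish, and the norm is lower semicontinuous. Projections of $\QH$ lift to $\PP$, and a lift can be chosen below any given projection lifting a larger one.

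A \textit{homomorphism} from a Boolean algebra into a $C^*$-algebra is a projection-valued map sending meets to products and disjoint joins to sums. It need not be unital. In a Boolean algebra, $+$ denotes symmetric difference. We write $O(\eps)$ for a quantity bounded by an absolute constant times $\eps$, and we always take $\eps>0$ below a suitable absolute constant.

OCA is the following statement. If $\X$ is separable and metrizable and $K\subseteq\X^2$ is open, symmetric and disjoint from the diagonal, then either some uncountable set has all its pairs of distinct points in $K$, or $\X$ is a countable union of sets containing no pair from $K$. It follows from PFA and implies $\mathfrak b>\aleph_1$ \cite{TOD}.

We also use Kazhdan's theorem \cite{KAZ}: if $\Gamma$ is a discrete amenable group and $v:\Gamma\to U(H)$ satisfies $\|v(g)v(h)-v(gh)\|\le\eps$ for all $g,h$, then $v$ is uniformly within $O(\eps)$ of a unitary representation. From descriptive set theory we need the Kuratowski--Ulam theorem, the fact that the quantifier ``for comeager many'' preserves Borel sets, and the Jankov--von Neumann theorem, by which Borel relations have Baire measurable selectors \cite[8.41, 16.1, 18.1]{KEC}.

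Let $(D_n)_{n\in I}$ be a countable family of countable Boolean algebras, each with the discrete topology. For $X\subseteq I$ put $G_X:=\prod_{n\in X}D_n$. We identify $G_X$ with the set of elements of $G_I$ supported in $X$, and denote its unit by $1_X$.

\begin{defn}
Let $\varphi:G_I\to\QH$ be a homomorphism. An \textit{$\eps$-lifting of $\varphi$ on $X$} is a continuous homomorphism $\sigma:G_X\to\PP$ with $\|\pi\sigma(a)-\varphi(a)\|\le\eps$ for all $a\in G_X$. Its restriction to $D_n$ is denoted by $\sigma_n$, so that $\sigma(a)=\sum_n\sigma_n(a_n)$.

A map $L:G_I\to\BH$ is \textit{additive} if it is continuous and $L(a+b)=L(a)+L(b)$ whenever $a$ and $b$ have disjoint supports. A family of subsets of $I$ is \textit{large} if it is closed under subsets and every sequence of disjoint finite sets has an infinite subsequence whose union is in the family.
\end{defn}

The intersection of two large families is large. In the next lemma, the $D_n$ may be arbitrary countable sets with a distinguished element $0$.

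\begin{lem}\label{tail}
Let $L:G_\N\to\BH$ be additive and $\eta>0$. Suppose the family of sets $X$ such that $\|L(a)\|_e\le\eta$ for all $a\in G_X$ is large. Then there is $k$ such that $\|L(a)\|\le3\eta$ for all $a\in G_{\N\setminus k}$.
\end{lem}

\begin{proof}
Otherwise, by lower semicontinuity, there are $a^i$ with disjoint finite supports and $\|L(a^i)\|>3\eta$. Passing to a subsequence, we may assume $\|L(a)\|_e\le\eta$ on $G_X$, where $X$ is the union of the supports. The closed sets $\{a:\|L(a)(1-P_m)\|\le\frac54\eta\}$ cover $G_X$. By the Baire category theorem, one of them contains a set $a^*+G_{X\setminus k}$ with $a^*$ supported below $k$. Hence $\|L(h)(1-P_m)\|\le\frac52\eta$ for $h\in G_{X\setminus k}$. By continuity at $0$, we may increase $k$ so that also $\|L(h)P_m\|\le\frac12\eta$ there. Taking $h=a^i$ for large $i$ gives a contradiction.
\end{proof}

\begin{lem}\label{meas}
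Let $\varphi:G_X\to\QH$ be a homomorphism and $F:G_X\to\PP$ Baire measurable. Suppose $\|\pi F(a)-\varphi(a)\|\le\eps$ for comeager many $a$ in some nonempty open set. Then $\varphi$ has an $O(\eps)$-lifting on a cofinite subset of $X$.
\end{lem}

\begin{proof}
The map $w:=1-2\varphi$ is a representation of the group $(G_X,+)$. The open set contains some $a^*+G_Y$ with $Y$ cofinite. Let $u^*$ be a self-adjoint unitary lifting $w(a^*)$, and put $u(a):=(1-2F(a^*+a))u^*$ for $a\in G_Y$. On a comeager set $C\subseteq G_Y$, the unitary-valued map $u$ is continuous and $\|\pi u(a)-w(a)\|\le2\eps$.

Put $f(a,b):=u(a+b)^{-1}u(a)u(b)$. On a dense $G_\delta$ subset $C'$ of $G_Y^2$, the map $f$ is continuous and $\|f-1\|_e\le6\eps$. By the Baire category theorem, $\|(f-1)(1-P_m)\|\le7\eps$ on a nonempty open subset of $C'$, for some $m$. We shrink this set so that $fP_m$ varies by at most $\eps$ in norm. Thus there are a cofinite $Z\subseteq Y$ and cosets $V_1,V_2$ of $G_Z$ such that $f$ varies by at most $15\eps$ in norm on $C'\cap(V_1\times V_2)$.

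Fix $h\in G_Z$. Comparing $f(a,b)$ with $f(a+h,b+h)$ gives
\[\|u(a)^{-1}u(a+h)-u(b)u(b+h)^{-1}\|\le15\eps\]
for comeager many $(a,b)\in V_1\times V_2$. By Kuratowski--Ulam, there is a unitary $v(h)$ such that
\begin{equation}\label{diff}
\|u(a)^{-1}u(a+h)-v(h)\|\le15\eps\quad\text{for comeager many }a\in V_1.
\end{equation}
It follows that $\|v(h)v(h')-v(h+h')\|\le45\eps$ and $\|\pi v(h)-w(h)\|\le19\eps$. Kazhdan's theorem gives a representation $\rho$ of $G_Z$ within $O(\eps)$ of $v$.

We claim that $\rho$ is continuous. Let $\xi$ be a unit vector. By \eqref{diff} and the continuity of $u$ on $C$, there is an open subgroup $G'$ such that $\|\rho(h)\xi-\xi\|=O(\eps)\le\frac12$ for $h\in G'$. The vector of least norm in the closed convex hull of $\rho(G')\xi$ is $G'$-fixed and within $\frac12$ of $\xi$. So the linear space of vectors fixed by some open subgroup comes within $\frac12$ of every unit vector. It is therefore dense, proving the claim.

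Put $\sigma:=(1-\rho)/2$. This is a continuous map into commuting projections, it preserves symmetric differences, and $\|\pi\sigma-\varphi\|=O(\eps)$ uniformly. Let $\beta(h,h')$ be the symmetric difference of $\sigma(h)\sigma(h')$ and $\sigma(h\wedge h')$. It is a projection of essential norm $O(\eps)<1$, so it has finite rank. Distinct commuting projections are at distance $1$, so $\beta$ takes only countably many values. By the Baire category theorem, $\beta$ is constant on a product of two cosets of some $G_{Z'}$ with $Z'$ cofinite. As $\beta$ preserves symmetric differences in each variable, it vanishes on $G_{Z'}\times G_{Z'}$. Hence $\sigma$ is a homomorphism on $G_{Z'}$.
\end{proof}

For $x\in2^\omega$, let $\hat x\subseteq2^{<\omega}$ be the set of its initial segments. The next lemma is our local lifting theorem.

\begin{lem}\label{local}
Assume OCA. Let $I=2^{<\omega}$, let $\varphi:G_I\to\QH$ be a homomorphism, and let $\eps>0$. All but countably many $x\in2^\omega$ have the following property: for every partition of $\hat x$ into infinite sets $X_0,X_1,\dots$, there is an $\eps$-lifting of $\varphi$ on a cofinite subset of some $X_j$.

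In particular, for any countably infinite $I$, every homomorphism $G_I\to\QH$ has an $\eps$-lifting on some infinite set.
\end{lem}

\begin{proof}
It suffices to produce an $O(\eps)$-lifting. For each $x$ choose $U_x\in\PP$ lifting $\varphi(1_{\hat x})$, and for $a\in G_{\hat x}$ choose a projection $T_{x,a}\le U_x$ lifting $\varphi(a)$. Let $\X$ be the set of these pairs $(x,a)$, topologized by identifying $(x,a)$ with $(x,a,U_x,T_{x,a})\in2^\omega\times G_I\times\PP^2$. Call $(x,a)$ and $(y,b)$ \textit{compatible} if $x\ne y$ and $a,b$ agree on the finite set $\hat x\cap\hat y$. Let $K$ be the set of compatible pairs with
\[\|T_{x,a}U_y-U_xT_{y,b}\|>\eps.\]
It is open, and it is symmetric by taking adjoints.

Suppose that all pairs of distinct points from an uncountable $\Y\subseteq\X$ lie in $K$. By compatibility, there is $c\in G_I$ with $c\wedge1_{\hat x}=a$ for all $(x,a)\in\Y$. Let $T\in\PP$ lift $\varphi(c)$. Then $k_{x,a}:=T_{x,a}-U_xT$ is compact, and
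\[T_{x,a}U_y-U_xT_{y,b}=k_{x,a}U_y-U_xk_{y,b}^*.\]
The left side vanishes when $(x,a)=(y,b)$. The right side is norm continuous in the data $(k_{x,a},U_x)$ and $(k_{y,b},U_y)$, if the compact operators carry the norm topology. These data lie in a separable metrizable space, so two distinct points of $\Y$ make the expression smaller than $\eps$ in norm, a contradiction. By OCA, $\X=\bigcup_i\X_i$, where no $\X_i$ contains a pair from $K$.

For each $i$ and each basic open $O\subseteq\X$, let $Z_{i,O}$ consist of the points of $\X_i\cap O$ compatible with no point of $\X_i\cap O$. Only countably many sections $\{a:(x,a)\in Z_{i,O}\}$ are somewhere dense in $G_{\hat x}$. Indeed, suppose the sections at $x\neq y$ are both dense in the basic open set given by the same finite function $p$. Extending $p$ by zeros to $\hat x\cap\hat y$, we find two compatible points of $Z_{i,O}$, which is impossible. Fix any $x$ at which all these sections are nowhere dense. Then for comeager many $a\in G_{\hat x}$ there is $i$ such that
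\begin{equation}\label{approx}
(x,a)\in\X_i\text{ is a limit of points of $\X_i$ compatible with it.}
\end{equation}

Choose a countable dense $\mathcal D_i\subseteq\X_i$. Let $R_i$ be the set of $(a,T)\in G_{\hat x}\times\PP$ such that $T\le U_x$ and $(x,a,U_x,T)$ is a limit of points of $\mathcal D_i$ compatible with $(x,a)$. This set is Borel. Suppose \eqref{approx} holds. As compatibility is an open condition, $(a,T_{x,a})\in R_i$. Moreover, since $\X_i$ contains no pair from $K$, passing to the limit shows that $\|T_{x,a}-T\|\le\eps$ whenever $(a,T)\in R_i$. Taking selectors and changing them on a meager set, we get Borel maps $F_i:G_{\hat x}\to\PP$ and a dense $G_\delta$ set $C_0\subseteq G_{\hat x}$ such that
\begin{equation}\label{sigmaB}
\text{for each $c\in C_0$ there is $i$ with }\|\pi F_i(c)-\varphi(c)\|\le\eps.
\end{equation}

Now let $\hat x=\bigsqcup_jX_j$. We claim that some $G_{X_j}$ satisfies the hypothesis of Lemma \ref{meas} with $2\eps$ in place of $\eps$. This will finish the proof. Suppose not. Let $E_j\in\PP$ lift $\varphi(1_{X_j})$, and let $T_a\in\PP$ lift $\varphi(a)$ for each $a$. We construct $c_j\in G_{X_j}$, decreasing sets
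\[B_j=\{c_0\}\times\dots\times\{c_{j-1}\}\times V_j,\qquad V_j\subseteq\textstyle\prod_{l\ge j}G_{X_l}\text{ basic clopen},\]
and decreasing dense $G_\delta$ subsets $C_j\subseteq B_j$ such that
\begin{equation}\label{diag}
\|F_j(c)E_j-T_{c_j}\|_e>\eps\quad\text{for all }c\in C_{j+1}.
\end{equation}
Start with $B_0=G_{\hat x}$. Given $B_j$, write $V_j=V\times V'$ with $V\subseteq G_{X_j}$. Consider the Borel set $R$ of pairs $(a,T)\in V\times\PP$ such that
\[\|F_j(c_0,\dots,c_{j-1},a,d)E_j-T\|_e\le\eps\quad\text{for comeager many }d\in V'.\]
If $(a,T_a)\in R$ for comeager many $a\in V$, then a selector for $R$ satisfies the hypothesis of Lemma \ref{meas} with $2\eps$, contrary to assumption. So, by Kuratowski--Ulam, we can choose $c_j\in V$ such that $(c_j,T_{c_j})\notin R$ and the section of $C_j$ at $c_j$ is comeager in $V'$. The set of $d$ giving the inequality in \eqref{diag} is Borel and nonmeager. It is therefore comeager in a basic clopen $V_{j+1}\subseteq V'$, and this yields $B_{j+1}$ and $C_{j+1}$.

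At each stage, write $C_j=\bigcap_lO_{j,l}$ with $O_{j,l}$ open in $G_{\hat x}$, and shrink $V_{j+1}$ so that $B_{j+1}\subseteq O_{i,l}$ for all $i,l\le j$. Then $c:=(c_j)_j$ lies in every $B_j$, and hence in every $C_j$. Since $\varphi(c)\pi(E_j)=\varphi(c_j)$, conditions \eqref{sigmaB} and \eqref{diag} contradict each other.
\end{proof}

We now pass from countable algebras to complete ones. Let $D$ be the algebra of clopen subsets of $2^\omega$, and let $\langle\tau\rangle\in D$ be the set of extensions of $\tau\in2^{<\omega}$. For a disjoint sequence $(e_n)$ in a complete Boolean algebra, write $e_Y:=\bigvee_{n\in Y}e_n$.

\begin{lem}\label{key}
Let $\B$ be a complete Boolean algebra and $\Phi:\B\to\QH$ a homomorphism. Let $\gamma_n:D\to\B$ be Boolean homomorphisms, not necessarily unital, such that the elements $e_n:=\gamma_n(2^\omega)$ are disjoint. Suppose $\sigma$ is an $\eps$-lifting of $\varphi(a):=\Phi(\bigvee_n\gamma_n(a_n))$ on an infinite set $X$. Extend each $\sigma_n$ to a projection-valued Borel measure on $2^\omega$, let $O_n$ be an open set containing its atoms, and put
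\[r_n:=e_n\setminus\bigvee\{\gamma_n(d):d\in D,\ d\subseteq O_n\}.\]
Then there are $k$, a homomorphism $q:\{b\in\B:b\le r_{X\setminus k}\}\to\PP$, and a weakly closed $*$-algebra $\NN\subseteq\BH$ with no nonzero compact elements, such that for all $b\le r_{X\setminus k}$,
\[\|\pi q(b)-\Phi(b)\|=O(\eps)\quad\text{and}\quad\operatorname{dist}(q(b),\NN)=O(\eps).\]
\end{lem}

\begin{proof}
For $Y\subseteq X$ put $R_Y:=\sum_{n\in Y}\sigma_n(2^\omega\setminus O_n)$. Let $\NN$ consist of the operators $T=R_XTR_X$ commuting with the range of $\sigma$. A nonzero compact element of $\NN$ would yield a joint eigenvector of $\sigma$ in $R_XH$, hence an atom of some $\sigma_n$ outside $O_n$. So there is none, and $\pi$ is isometric on $\NN$. Put $\delta(b):=\operatorname{dist}(\Phi(b),\pi[\NN])$.

We first show:
\begin{equation}\label{near}
\text{for each $b\le r_X$ there is $l$ with }\delta(b\wedge e_Y)\le16\eps\text{ for all }Y\subseteq X\setminus l.
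\end{equation}
Let $T\in\PP$ lift $\Phi(b)$. Then $\|[T,\sigma(a)]\|_e\le2\eps$ for all $a\in G_X$, and $\|T\sigma(a)\|_e\le\eps$ if $a_n\subseteq O_n$ for all $n$. By Lemma \ref{tail} there is $l$ such that, for $a\in G_{X\setminus l}$, the corresponding norms are at most $6\eps$ and $3\eps$. Passing to strong limits in the second estimate gives
\[\|T(\sigma(1_Y)-R_Y)\|\le3\eps\qquad(Y\subseteq X\setminus l).\]
Average $(1-2\sigma(a))T(1-2\sigma(a))$ over the abelian group $G_{X\setminus l}$, using an invariant mean. This gives $T'$ commuting with $\sigma[G_{X\setminus l}]$ such that $\|T'-T\|\le12\eps$. Then $T'R_Y\in\NN$, and $\pi(T'R_Y)$ is within $12\eps+3\eps+\eps$ of $\Phi(b)\Phi(e_Y)$. This proves \eqref{near}.

Next, there is $k$ such that $\delta(b)\le32\eps$ for all $b\le r_{X\setminus k}$. Otherwise, using \eqref{near} to cut off tails, we find disjoint finite sets $s_i\subseteq X$ and elements $b_i\le r_{s_i}$ with $\delta(b_i)>16\eps$. Then $b:=\bigvee_ib_i$ violates \eqref{near}.

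Since $\pi$ is isometric on $\NN$, functional calculus gives, for each $b\le r_{X\setminus k}$, a projection $p_b\in\NN$ with $\|\pi(p_b)-\Phi(b)\|=O(\eps)$. For the same reason,
\[\|(1-2p_b)(1-2p_c)-(1-2p_{b+c})\|=O(\eps),\qquad\|p_bp_c-p_{b\wedge c}\|=O(\eps).\]
Kazhdan's theorem gives a group representation $1-2q$ with $\|q(b)-p_b\|=O(\eps)$. The commuting projections $q(b)q(c)$ and $q(b\wedge c)$ are at distance $O(\eps)<1$, so they are equal. Hence $q$ is a homomorphism.
\end{proof}

\begin{thm}\label{emb2}
Assume OCA. An abelian von Neumann algebra embeds into $\QH$ if and only if its predual is separable. In particular, neither $\ell^\infty(\omega_1)$ nor $L^\infty(2^\kappa)$, for $\kappa$ uncountable, embeds into $\QH$.
\end{thm}

\begin{proof}
If the predual is separable, the algebra acts faithfully on $H$, and $x\mapsto\pi(x\otimes1)$ embeds it into $\mathscr Q(H\otimes H)\cong\QH$. If it is not, then by Maharam's theorem the algebra contains a copy of $\ell^\infty(\omega_1)$ or of $L^\infty(2^{\omega_1})$. So suppose $\Phi:\B\to\QH$ is an injective homomorphism, where $\B$ is $\mathcal P(\omega_1)$ or the measure algebra of $2^{\omega_1}$. In each case we choose maps $\gamma_n$, obtain an $\eps$-lifting $\sigma$ on an infinite set from Lemma \ref{local}, and then choose the sets $O_n$. Note that each $\sigma_n$ has only countably many atoms, and that the map $q$ of Lemma \ref{key} is injective because $\Phi$ is.

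Let $\B=\mathcal P(\omega_1)$. Choose disjoint uncountable sets $e_n\subseteq\omega_1$ and distinct points $x_\xi\in2^\omega$ for $\xi<\omega_1$. Put $\gamma_n(d):=\{\xi\in e_n:x_\xi\in d\}$. Let the list $(z_j)$ contain the atoms of $\sigma_n$. For each $\xi\in e_n$ with $x_\xi$ not on this list, let $f_\xi(j)$ be the least $l$ with $x_\xi|l\ne z_j|l$. As $\mathfrak b>\aleph_1$, some $g\in\N^\N$ bounds uncountably many $f_\xi$ pointwise. With $O_n:=\bigcup_j\langle z_j|g(j)\rangle$, the set $r_n$ is uncountable. So $q$ produces uncountably many nonzero orthogonal projections on $H$, a contradiction.

Let $\B$ be the measure algebra of $2^{\omega_1}$. Choose disjoint nonzero $e_n$ depending only on the coordinates below $\omega$. Let $\gamma_n(d)$ be the meet of $e_n$ with the copy of $d$ on the coordinates in $[\omega,\omega+\omega)$. Choose $O_n$ of product measure less than $1$. Then $r_n\ne0$, so $q$ extends to a faithful representation on $H$ of a nonzero corner of $L^\infty(2^{\omega_1})$. Such a corner has nonseparable predual. But a von Neumann algebra with a faithful representation on $H$, normal or not, has separable predual \cite[6.7]{BBFVW}. This is a contradiction.
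\end{proof}

\section{Proof of Theorem \ref{masa}}

The liftings of Lemma \ref{local} may exist only on thin sets. To glue them, we need a combinatorial consequence of PFA.

Let $\X$ be separable and metrizable. For each nonempty finite $s\subseteq\N$, let $C_s\subseteq\X^2$ be open, symmetric and disjoint from the diagonal. Call a subset of $\X$ \textit{quiet} if, for some $m$, it contains no pair from any $C_s$ with $\min s\ge m$. Call it \textit{small} if it is a countable union of quiet sets. The closure of a quiet set is quiet.

\begin{lem}\label{pfa}
Assume PFA, and suppose $\X$ is not small. Let $X_\lambda$, for $\lambda<\omega_1$, be infinite subsets of a countable set $I$. Then there are disjoint finite sets $s_t\subseteq\N$ $(t\in I)$ and uncountable sets $\Y_\lambda\subseteq\X$ with the following property. For every $\lambda$ and $k$, each uncountable subset of $\Y_\lambda$ contains a pair from $C_{s_t}$ for some $t\in X_\lambda$ with $s_t\ne\emptyset$ and $\min s_t>k$.
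\end{lem}

\begin{proof}
It suffices to arrange that any two points of $\Y_\lambda$ form a pair from some $C_{s_t}$ with $t\in X_\lambda$. To see this we use a device of Moore \cite{MOO}. On $\X\times2^\omega$, let $C_s'$ consist of the pairs whose first coordinates form a pair from $C_s$ and whose second coordinates differ below $\min s$. Suppose $\X\times2^\omega$ is covered by closed quiet sets $Z_i$. By the Baire category theorem, each $y\in\X$ satisfies $\{y\}\times\langle\tau\rangle\subseteq Z_i$ for some $i,\tau$. The set of $y$ with a given $i,\tau$ is quiet, so $\X$ is small. Hence $\X\times2^\omega$ is not small, and we may apply the weaker statement to it. The resulting sets project injectively to $\X$. Each of their uncountable subsets has two points whose second coordinates agree below $k$, which gives the full conclusion.

After discarding the small basic open sets, we may assume that no nonempty open subset of $\X$ is small. Fix a large regular $\theta$. A \textit{model} will be a countable elementary submodel of $H(\theta)$ containing all the data, including a countable base of $\X$. A point is \textit{generic over} a model $N$ if it lies in no quiet set belonging to $N$. Every nonempty open set contains such a point, and no such point belongs to $N$.

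A condition $p$ consists of a finite partial function $t\mapsto s^p_t$ on $I$, with disjoint nonempty finite values, and a finite set of triples $(N,\lambda,y)$. Here $N$ is a model, $\lambda<\omega_1$, and $y$ is generic over $N$. Of any two triples, one must belong to the model of the other. Let $Y^p_\lambda$ be the set of points occurring with label $\lambda$, and let $K^p_\lambda$ be the union of the sets $C_{s^p_t}$ with $t\in X_\lambda$. We require, for every $\lambda$:
\begin{enumerate}
\item any two distinct points of $Y^p_\lambda$ form a pair from $K^p_\lambda$;
\item $Y^p_\lambda\times U\subseteq K^p_\lambda$ for some nonempty basic open set $U$.
\end{enumerate}
Conditions are ordered by extension of both parts.

If $p\in N$ and $\lambda<\omega_1$, then $p$ has an extension containing a triple $(N,\lambda,y)$. Indeed, take $U$ as in (2). As $U$ is not quiet, there are nonempty basic open $U_0,U_1\subseteq U$ and a set $s$, disjoint from all $s^p_t$, with $U_0\times U_1\subseteq C_s$. Assign $s$ to an unused $t\in X_\lambda$ and choose $y\in U_0$ generic over $N$. Then $U_1$ witnesses (2). So, once the forcing is shown to be proper, PFA gives a filter containing uncountably many triples with each label. We then set $s_t:=\emptyset$ for unused $t$ and are done.

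\smallskip
\noindent\textit{Claim.} Let $(N_i,\lambda_i,y_i)$, $1\le i\le n$, be triples, each belonging to the model of the next. Suppose $(y_1,\dots,y_n)\in\F\subseteq\X^n$ with $\F\in N_1$, and let $m\in\N$. Then there are $(z_1,\dots,z_n)\in\F\cap N_1$ and disjoint sets $s_i\subseteq\N\setminus m$ with $(z_i,y_i)\in C_{s_i}$ for all $i$.

\smallskip
We argue by induction on $n$. The set $Z:=\{z:(y_1,\dots,y_{n-1},z)\in\F\}$ belongs to $N_n$. The points of $Z$ that are not $C_s$-related to a point of $Z$ for any $s\subseteq\N\setminus m$ form a quiet set in $N_n$. So there are $z\in Z$, a set $s_n\subseteq\N\setminus m$, and a basic open $U\ni z$ with $U\times\{y_n\}\subseteq C_{s_n}$. If $n>1$, apply the induction hypothesis, with $m$ raised above $s_n$, to the set of $(n-1)$-tuples that extend to an element of $\F$ by a point of $U$. Finally choose $z_n\in U\cap N_1$ by elementarity. This proves the claim.

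To check properness, let $M$ be a countable elementary submodel of a larger $H(\chi)$ containing $\theta$, the data and the forcing, and put $N_1:=M\cap H(\theta)$. Every condition in $M$ extends to one having a triple with model $N_1$. Let $q$ have such a triple and belong to a dense set $\mathcal D\in M$. It suffices to find $r\in\mathcal D\cap M$ compatible with $q$.

List the triples of $q$ outside $N_1$ in increasing order as $(N_i,\lambda_i,y_i)$, $1\le i\le n$. Choose basic open sets $O_i\ni y_i$ such that $O_i\times O_j\subseteq K^q_{\lambda_i}$ whenever $i\ne j$ and $\lambda_i=\lambda_j$. Let $U_i$ witness (2) for $q$ and $\lambda_i$, and put $\Lambda:=\{\lambda_1,\dots,\lambda_n\}\cap N_1$. Call $r\in\mathcal D$ a \textit{copy} if it has the same function part as $q$, and its triples are those of $q$ in $N_1$ together with $n$ triples $(N_i',\lambda_i',z_i)$ such that:
\begin{itemize}
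\item $z_i\in O_i$, and $U_i$ witnesses (2) for $r$ and $\lambda_i'$;
\item $\lambda_i'=\lambda_i$ if $\lambda_i\in\Lambda$, and $\lambda_i'\notin\Lambda$ otherwise.
\end{itemize}
The set $\F$ of tuples $(z_1,\dots,z_n)$ arising from copies belongs to $N_1$, and $q$ is a copy. By the claim and elementarity, there is a copy $r\in M$ with $(z_i,y_i)\in C_{s_i}$, where the $s_i$ are disjoint from each other and from all $s^q_t$.

Take the union of $q$ and $r$, and assign each $s_i$ to its own unused $t\in X_{\lambda_i}$. Since $r\in N_1$, the triples still form a chain. Only the labels in $\Lambda$ need checking. For these, (1) holds for $(z_i,y_i)$ by the choice of $s_i$, and for $(z_i,y_j)$ with $i\ne j$ by the choice of the sets $O_i$. Condition (2) is witnessed by $U_i$. So we have a common extension of $q$ and $r$.
\end{proof}

For the rest of the section, assume PFA and let $A$ be a monotone complete masa of $\QH$. Its projections form a complete Boolean algebra $\B$ with dense linear span in $A$. The algebra $\B$ is atomless, since every nonzero corner of $\QH$ is isomorphic to $\QH$. It satisfies the countable chain condition, since otherwise $A$ would contain $\ell^\infty(\omega_1)$, contrary to Theorem \ref{emb2}.

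\begin{lem}\label{cofin}
Let $\gamma_n:D_n\to\B$ be homomorphisms on countable Boolean algebras such that the elements $e_n:=\gamma_n(1)$ are disjoint. For every $\eps>0$, the homomorphism $\varphi(a):=\bigvee_n\gamma_n(a_n)$ has an $\eps$-lifting on a cofinite set.
\end{lem}

\begin{proof}
Let $\X$ be the set of pairs $(X,\sigma)$, where $\sigma$ is an $\eps$-lifting of $\varphi$ on $X\subseteq\N$. We topologize $\X$ through $X\in\mathcal P(\N)$ and the countably many values $\sigma_n(d)$, taken to be $0$ for $n\notin X$. Let $C_s$ consist of the pairs $((X,\sigma),(X',\sigma'))$ such that $s\subseteq X\cap X'$ and $\|\sigma(a)-\sigma'(a)\|>12\eps$ for some $a\in G_s$.

We claim that $\X$ is small. Suppose not. Partition $\hat x$ into infinitely many infinite pieces for each of $\aleph_1$ many $x\in2^\omega$, and let $(X_\lambda)$ list all the pieces. Take $s_t$ and $\Y_\lambda$ from Lemma \ref{pfa}, with $I=2^{<\omega}$. Apply Lemma \ref{local} to the restriction of $\varphi$ to $\prod_tG_{s_t}$. We get $\lambda$ and $(X^*,\sigma^*)\in\X$ such that $s_t\subseteq X^*$ for all but finitely many $t\in X_\lambda$. By Lemma \ref{tail}, each $(X,\sigma)\in\Y_\lambda$ has some $k$ such that $\|\sigma(a)-\sigma^*(a)\|\le6\eps$ for $a\in G_{(X\cap X^*)\setminus k}$. Uncountably many members share the same $k$, which we may take to exceed all the exceptional sets $s_t$. This contradicts Lemma \ref{pfa}.

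So $\X=\bigcup_i\X_i$ with each $\X_i$ quiet. Let $\mathcal H_i$ be the family of sets contained in $X$ for some $(X,\sigma)\in\X_i$. By Lemma \ref{local}, applied to products of the form $\prod_jG_{s_j}$, the family $\bigcup_i\mathcal H_i$ is large. Some $\mathcal H_i$ is then large. For otherwise each $i$ has a disjoint sequence $(s^i_l)_l$ of finite sets, only finitely many of which lie in any one member of $\mathcal H_i$. For a fast-growing function $l(j)$, the disjoint sets $\bigcup_{i\le j}s^i_{l(j)}$ would contradict the largeness of the union.

Fix such an $i$. By largeness, there is $m$ such that every finite subset of $\N\setminus m$ is in $\mathcal H_i$. We take $m$ large enough to witness that $\X_i$ is quiet. Choose $(X^l,\sigma^l)\in\X_i$ with $[m,l]\subseteq X^l$. For $n\ge m$, let $S_n(d)$ be the weak limit of $\sigma^l_n(d)$ along a fixed free ultrafilter. For $n<m$, let $S_n(d)$ be a projection lifting $\gamma_n(d)$, with $S_n(0)=0$. Since $0\le S_n(d)\le S_n(1)$ for $n\geq m$ and $\sum_{n\ge m}S_n(1)\le1$, the map $S^\eps(a):=\sum_nS_n(a_n)$ is additive. By quietness and lower semicontinuity, $\|S^\eps(a)-\sigma(a)\|\le12\eps$ whenever $(X,\sigma)\in\X_i$ and $a\in G_{X\setminus m}$. Consequently
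\begin{equation}\label{good}
\|\pi S^\eps(a)-\varphi(a)\|\le13\eps
\end{equation}
holds for every finitely supported $a$, and it holds on $G_X$ for a large family of sets $X$.

We now use maximality to obtain a similar estimate for all $a$. Apply Lemma \ref{tail} to each of the following additive maps, and estimate the remaining finitely supported part of $a$ by \eqref{good}.
\begin{itemize}
\item The map $S^\eps-S^{\eps'}$ gives $\|\pi S^\eps(a)-\pi S^{\eps'}(a)\|\le52(\eps+\eps')$ for all $a$. So $z(a):=\lim_{\eps\to0}\pi S^\eps(a)$ exists and is within $52\eps$ of $\pi S^\eps(a)$.
\item Let $T$ be a contraction with $\pi(T)\in A$. The map $[T,S^\eps(\cdot)]$ gives $\|[\pi(T),\pi S^\eps(a)]\|=O(\eps)$. So $z(a)$ commutes with $A$, and hence $z(a)\in A$.
\item Let $b\in\B$ be disjoint from $e_n$ for all $n\ge l$, and let $T$ lift $b$. The map $TS^\eps(\cdot)$ on $G_{\N\setminus l}$ gives $\|b(\pi S^\eps(a)-\varphi(a))\|=O(\eps)$. So $b(z(a)-\varphi(a))=0$.
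\end{itemize}
The elements $b$ in the last item have supremum $1$ in $\B$, and $z(a)-\varphi(a)\in A$. Therefore $z(a)=\varphi(a)$, and $\|\pi S^\eps(a)-\varphi(a)\|\le52\eps$ for every $a$.

The spectral projection $F(a):=1_{(1/2,\infty)}(S^\eps(a))$ is a Borel function of $a$, and $\|\pi F(a)-\varphi(a)\|=O(\eps)$. Lemma \ref{meas} gives an $O(\eps)$-lifting on a cofinite set. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{defn}
A nonzero $e\in\B$ is \textit{$\eps$-standard} if there are a unital, injective, countably additive homomorphism $q:\{b\in\B:b\le e\}\to\PP$ and an isometry $v\in\QH$ with $vv^*=e$, such that $\|v\,\pi q(b)\,v^*-b\|\le\eps$ for all $b\le e$.
\end{defn}

By taking direct sums, a finite disjoint join of $\eps$-standard elements is $\eps$-standard. The errors do not add up, because they lie in orthogonal corners.

\begin{lem}\label{std}
The unit of $\B$ is $\eps$-standard for every $\eps>0$.
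\end{lem}

\begin{proof}
We first find a unital homomorphism $\gamma:D\to\B$ such that
\begin{equation}\label{null}
\textstyle\bigwedge_l\gamma(\langle x|l\rangle)=0\quad\text{for all }x\in2^\omega.
\end{equation}
PFA implies that there is no Suslin algebra \cite{JEC}. As $\B$ is atomless and satisfies the countable chain condition, the $(\omega,2)$-distributive law therefore fails below every nonzero element. So each nonzero element dominates a nonzero element below which such a homomorphism exists. Joining these homomorphisms over a maximal disjoint family gives $\gamma$.

Let $(e_n)$ be a disjoint sequence of nonzero elements. We show that $e_{\N\setminus k}$ is $O(\eps)$-standard for some $k$. Put $\gamma_n(d):=\gamma(d)\wedge e_n$, and let $\sigma$ be an $\eps$-lifting on a cofinite set, given by Lemma \ref{cofin}.

We claim that only finitely many $\sigma_n$ have an atom. Suppose $\sigma_n$ has an atom $x_n$ for each $n$ in an infinite set $X$. Put
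\[d_{n,l}:=\langle x_n|l\rangle\setminus\langle x_n|(l+1)\rangle,\qquad c_{n,l}:=\gamma_n(d_{n,l}),\qquad F_{n,l}:=\sigma_n(d_{n,l}).\]
Apply Lemma \ref{cofin} to the disjoint family $(c_{n,l})$, with two-element algebras. After removing finitely many $n$ from $X$, we get orthogonal projections $E_{n,l}$ such that $\|\pi(E_Y)-c_Y\|\le\eps$ for all $Y\subseteq X\times\N$. Here $E_Y$, and likewise $F_Y$, denotes the sum over $Y$. If every column of $Y$ is finite, then also $\|\pi(F_Y)-c_Y\|\le\eps$. Apply Lemma \ref{tail}, taking as $n$th factor the finite subsets of $\{n\}\times\N$. After removing finitely many more $n$ from $X$, we have $\|E_Y-F_Y\|\le6\eps$ for all finite $Y$, and hence for $Y=X\times\N$. For this $Y$ we have $c_Y=e_X$ by \eqref{null}, while
\[F_Y=\sigma(1_X)-\sum_{n\in X}\sigma_n(\{x_n\}).\]
So the infinite-rank projection $\sum_{n\in X}\sigma_n(\{x_n\})$ has essential norm at most $8\eps<1$. This is absurd, and the claim follows.

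We may thus apply Lemma \ref{key} on a cofinite set with $O_n=\emptyset$, taking $\Phi$ to be the inclusion. We obtain $e:=e_{\N\setminus k}$ for some $k$, an injective homomorphism $q$ on the elements below $e$, and an algebra $\NN$.

To see that $q$ is countably additive, let $(c_j)$ be a disjoint sequence below $e$. For $Y\subseteq\N$, consider the projection
\[p(Y):=q(c_Y)-\sum_{j\in Y}q(c_j).\]
It increases with $Y$ and is unaffected by finite changes of $Y$. Almost disjoint sets give orthogonal projections. As $H$ is separable, $p$ vanishes on some member of every uncountable almost disjoint family, so $\{Y:p(Y)=0\}$ is large.

By Lemma \ref{cofin} there are orthogonal projections $E_j$, for $j\ge m$, with $\|\pi(E_Y)-c_Y\|\le\eps$ for all $Y\subseteq\N\setminus m$. Apply Lemma \ref{tail} to $Y\mapsto\sum_{j\in Y}(E_j-q(c_j))$. It shows that $\|p(\N\setminus l)\|_e=O(\eps)$ for some $l$, so $\|p(\N)\|_e=O(\eps)$. On the other hand, $p(\N)$ is the strong limit of the projections $q(c_{\N\setminus l})$. By weak compactness, it is within $O(\eps)$ of $\NN$. Since $\pi$ is isometric on $\NN$, we get $\|p(\N)\|=O(\eps)<1$. Hence $p(\N)=0$, as required.

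The projections $\pi q(e)$ and $e$ are $O(\eps)$-close. So a partial isometry within $O(\eps)$ of $\pi q(e)$ carries the first onto the second. Identifying $q(e)H$ with $H$, we conclude that $e$ is $O(\eps)$-standard.

As $\eps$ was arbitrary, every disjoint sequence of nonzero elements has a tail whose join is $\eps$-standard. In particular, since $\B$ is atomless, every nonzero element dominates an $\eps$-standard one. A maximal disjoint family of $\eps$-standard elements is therefore a countable partition of $1$. Joining a suitable tail with the finitely many remaining members shows that $1$ is $\eps$-standard.
\end{proof}

Compose a homomorphism $q$ given by Lemma \ref{std} with a faithful normal state of $\BH$. This yields a strictly positive, countably additive probability measure $\mu$ on $\B$. So $A$ is a diffuse von Neumann algebra, and each such $q$ extends to a faithful normal representation of $A$. It remains to let $\eps$ tend to $0$.

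\begin{lem}\label{inter}
Let $q,q':\B\to\PP$ be unital countably additive homomorphisms and $V\in\BH$. If $\|q'(b)V-Vq(b)\|_e\le\eps$ for all $b$, then there is $W\in\BH$ such that $\|W-V\|_e\le8\eps$ and $q'(b)W=Wq(b)$ for all $b$.
\end{lem}

\begin{proof}
Put $L(b):=q'(b)V-Vq(b)$. This map is continuous for the metric $\mu(b+c)$. We claim that $\|L(b)\|\le3\eps$ whenever $\mu(b)$ is small enough. Otherwise, choose $b_j$ with $\|L(b_j)\|>3\eps$ and $\mu(b_j)\to0$. If the convergence is fast enough, then by lower semicontinuity the disjoint elements $c_j:=b_j\setminus\bigvee_{i>j}b_i$ satisfy the same inequality. This contradicts Lemma \ref{tail} for the map $Y\mapsto L(c_Y)$.

Partition $1$ into elements $p_1,\dots,p_n$ of sufficiently small measure, and put
\[V(b):=(1-2q'(b))V(1-2q(b))=V-2L(b)(1-2q(b)).\]
Let $V_i$ be an invariant mean of $V(b)$ over the group of all $b\le p_i$. Then $\|V_i-V\|\le6\eps$, and $q'(b)V_i=V_iq(b)$ for $b\le p_i$. So $W:=\sum_iq'(p_i)V_iq(p_i)$ intertwines $q$ and $q'$. By orthogonality, $W$ is within $6\eps$ of $\sum_iq'(p_i)Vq(p_i)$. This last operator is the average of $V(b)$ over the finitely many joins $b$ of the $p_i$. It is therefore within $2\eps$ of $V$ in essential norm.
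\end{proof}

\begin{thm}\label{masa2}
Assume PFA. Every monotone complete masa of $\QH$ is unitarily equivalent in $\QH$ to the standard diffuse masa.
\end{thm}

\begin{proof}
Put $\eps_k:=2^{-k}/100$. By Lemma \ref{std}, choose $q_k$ and unitaries $v_k\in\QH$ such that the maps $\psi_k(b):=v_k\,\pi q_k(b)\,v_k^*$ satisfy $\|\psi_k(b)-b\|\le\eps_k$ for all $b\in\B$. Apply Lemma \ref{inter} to $q_k$, $q_{k+1}$ and a lift of $v_{k+1}^*v_k$, obtaining $W_k$. The element $x_k:=v_{k+1}\pi(W_k)v_k^*$ satisfies
\[\|x_k-1\|\le16\eps_k,\qquad\psi_{k+1}(b)x_k=x_k\psi_k(b).\]
So the unitary $w_k:=x_k|x_k|^{-1}$ satisfies $\|w_k-1\|=O(\eps_k)$ and $\psi_{k+1}(b)=w_k\psi_k(b)w_k^*$. The products $w_k\cdots w_0$ converge in norm to a unitary $w$, and $b=w\psi_0(b)w^*$ for every $b\in\B$.

Hence $A=(wv_0)\pi[M](wv_0)^*$, where $M$ is the diffuse abelian von Neumann algebra generated by $q_0[\B]$. As $\pi[M]$ is a masa, $\pi[M']=\pi[M]$. Since $M$ is diffuse, $M'$ has no nonzero compact elements, and so $M'=M$. Thus $M$ is a diffuse masa of $\BH$, and all such masas are unitarily equivalent to $L^\infty[0,1]$.
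\end{proof}

\begin{cor}
Assume PFA. The inclusion of a masa $A$ into $\QH$ has a unital completely positive lift if and only if $A$ is unitarily equivalent to the standard diffuse masa.
\end{cor}

\begin{proof}
Gould \cite[2.1]{GOU} showed that a masa with such a lift is isomorphic to the range of a conditional expectation on a von Neumann algebra. It is then monotone complete, and Theorem \ref{masa2} applies. Conversely, let $A=u\pi[M]u^*$ with $M=L^\infty[0,1]$. Choose a partial isometry $U$ lifting $u$ and a state $\omega$ of $M$. Then $u\pi(x)u^*\mapsto UxU^*+\omega(x)(1-UU^*)$ is the required lift.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFVW} F. Baudier, B. Braga, I. Farah, A. Vignati and R. Willett, \textit{Embeddings of von Neumann algebras into uniform Roe algebras and quasi-local algebras}, J. Funct. Anal. 286 (2024); arXiv:2212.14312.

\bibitem{DH} A. Dow and K. P. Hart, \textit{The measure algebra does not always embed}, Fund. Math. 163 (2000), 163--176.

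\bibitem{FA00} I. Farah, \textit{Analytic quotients}, Mem. Amer. Math. Soc. 148 (2000), no. 702.

\bibitem{FA11} I. Farah, \textit{All automorphisms of the Calkin algebra are inner}, Ann. of Math. 173 (2011), 619--661.

\bibitem{FHV} I. Farah, I. Hirshberg and A. Vignati, \textit{The Calkin algebra is $\aleph_1$-universal}, Israel J. Math. 237 (2020), 287--309.

\bibitem{GK} D. G\l odkowski and P. Koszmider, \textit{Products of $C^*$-algebras that do not embed into the Calkin algebra}, arXiv:2412.11191.

\bibitem{GOU} M. Gould, \textit{Uncountable abelian group $C^*$-algebras fail the lifting property}, arXiv:2607.20407.

\bibitem{JEC} T. Jech, \textit{Set Theory}, third edition, Springer, 2003.

\bibitem{JP} B. E. Johnson and S. K. Parrott, \textit{Operators commuting with a von Neumann algebra modulo the set of compact operators}, J. Funct. Anal. 11 (1972), 39--61.

\bibitem{KAZ} D. Kazhdan, \textit{On $\eps$-representations}, Israel J. Math. 43 (1982), 315--323.

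\bibitem{KEC} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KOS} P. Koszmider, \textit{On masas of the Calkin algebra generated by projections}, arXiv:2512.06580.

\bibitem{MV} P. McKenney and A. Vignati, \textit{Forcing axioms and coronas of $C^*$-algebras}, J. Math. Log. 21 (2021); arXiv:1806.09676.

\bibitem{MOO} J. T. Moore, \textit{Some remarks on the Open Coloring Axiom}, Ann. Pure Appl. Logic 172 (2021).

\bibitem{TOD} S. Todor\v cevi\'c, \textit{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{VAC} A. Vaccaro, \textit{Trivial endomorphisms of the Calkin algebra}, Israel J. Math. 247 (2022).

\bibitem{VEL} B. Veli\v ckovi\'c, \textit{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. 49 (1993), 1--13.

\end{thebibliography}

\end{document}
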